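\documentclass[a4paper,fleqn]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{dsfont}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
	\newtheorem{lemma}{Lemma}[section]
	\newtheorem{proposition}[lemma]{Proposition}
	\newtheorem{theorem}[lemma]{Theorem}
	\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
	\newtheorem{definition}[lemma]{Definition}

\DeclareMathOperator{\RE}{Re}\renewcommand{\Re}{\RE}
\DeclareMathOperator{\IM}{Im}\renewcommand{\Im}{\IM}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\domr}{dom_r}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\DD}{\,\mathrm{d}}
\newcommand{\DE}{\mathrel{\mathop:}=}
\newcommand{\smmatrix}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}

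\begin{document}

\begin{flushleft}
	{\Large\bf Counting eigenvalues of canonical systems:\\[2mm]
	a short proof of the Langer--Reiffenstein--Woracek formula}
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip\noindent
{\small
\textbf{Abstract:}
Langer, Reiffenstein and Woracek showed that the Stieltjes transform of the eigenvalue counting function of a
two-dimensional canonical system agrees, up to universal factors, with the integral of an explicit kernel.
Their proof depends on estimates for Weyl coefficients from two earlier papers.
We give a short, self-contained proof of the full theorem, in which both bounds are read off from one quadratic
inequality. This inequality comes from the Cauchy--Schwarz inequality, by an argument that Killip, Kiselev and
Last used for Jacobi matrices. The constants are explicit; in the standard normalisation they are $\frac12$
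and~$8$.
\\[3mm]
\textbf{AMS MSC 2020:} 34L15, 47B10, 30D15
\\
\textbf{Keywords:} canonical system, eigenvalue counting function, Volterra equation, trace class
}

\section{Introduction}

This note concerns the spectrum of the \emph{canonical system}
\begin{equation}\label{eq:system}
	y'(t)=zJH(t)y(t),\qquad t\in[a,b).
\end{equation}
Here $J=\smmatrix{0}{-1}{1}{0}$, the number $z$ is complex, and the \emph{Hamiltonian} $H$ is a locally
integrable function whose values are real positive semi-definite $2\times2$-matrices.
Suppose that the spectrum $\sigma_H$ of the associated self-adjoint operator is discrete, and set
\[
	n_H(r)\DE\#\bigl\{\lambda\in\sigma_H : |\lambda|<r\bigr\}.
\]
One would like to read off the growth of $n_H$ from $H$, and for instance to decide whether the reciprocals of
the eigenvalues are $p$-summable. For $p>1$ this was achieved by Romanov and Woracek \cite{RoW}, and for strings,
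which correspond to diagonal $H$, by Kac \cite{Kac}. The remaining cases, among them the trace class case $p=1$,
were settled by Langer, Reiffenstein and Woracek \cite{LRW}; see \cite{ReW} for a survey.
Their main theorem, \cite[Theorem~3.2]{LRW}, says that
\begin{equation}\label{eq:intro}
	\frac{C_-}{r^2}\int_a^b K_H(t;r)\DD t
	\le\int_0^\infty\frac{1}{t+r^2}\cdot\frac{n_H(\sqrt t)}{t}\DD t
	\le\frac{C_+}{r^2}\int_a^b K_H(t;r)\DD t,
\end{equation}
where $K_H$ is an explicit kernel (Definition~\ref{def:K}) and $C_\pm>0$ do not depend on $H$.
We prove this result, under the same hypotheses and with explicit constants, as Theorem~\ref{thm:main}.

Let us recall how the argument in \cite{LRW}, the only one known to us, proceeds.
The middle term of \eqref{eq:intro} is governed by the growth in $t$ of a solution of \eqref{eq:system} with
$z=ir$. The rate of growth at a point $t$ is expressed through the Weyl coefficient of an auxiliary system,
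obtained by reflecting $H|_{(a,t)}$. The imaginary part of this Weyl coefficient is then determined by quoting a
theorem of Reiffenstein \cite[Theorem~1.1]{Rei}. That theorem contains the real difficulty. It builds on work of
Langer, Pruckner and Woracek \cite{LPW}, where Weyl discs are located by estimating the power series coefficients
of the fundamental solution.

We replace this whole chain by the following observation. If $y$ solves \eqref{eq:system} on $[s,t]$ and
$\Omega=\int_s^tH(u)\DD u$, then the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:introkey}
	y(t)^*\Omega\,y(t)\le\bigl(1+|z|\sqrt{\det\Omega}\,\bigr)^2\int_s^t y(u)^*H(u)y(u)\DD u.
\end{equation}
For suitable $s$, the Lagrange identity turns \eqref{eq:introkey} into
\[
	X^2+\delta^2\le(1+\delta)^2X,
\]
where $\delta=r\sqrt{\det\Omega}$ is of size $1$ and $X$ is the quotient of the rate of growth and $K_H(t;r)$.
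Omitting $\delta^2$ on the left gives the upper bound in \eqref{eq:intro}, and omitting $X^2$ gives the lower
bound. Weyl discs, Weyl coefficient estimates, reflected systems and functions of bounded type are not needed.
We quote only the self-adjointness of the model operator, Hadamard's factorisation theorem and two basic
inequalities for singular values.

The idea behind \eqref{eq:introkey} comes from subordinacy theory. For Jacobi matrices, Killip, Kiselev and Last
\cite[Lemma~2.2 and proof of Theorem~2.3]{KKL}, refining a method of Jitomirskaya and Last \cite{JL}, identified
the squared Hilbert--Schmidt norm of a Volterra operator with a Gram determinant and deduced a quadratic
inequality for the Weyl function. Inequality \eqref{eq:introkey} is the counterpart of their estimate at energy
zero. Subordinacy theory for canonical systems was developed by Hassi, Remling and de~Snoo \cite{HRS}; as noted in
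\cite{LPW}, their results control the modulus of the Weyl coefficient but do not give the lower bound for its
imaginary part. Our contribution is to notice that the estimate of \cite{KKL}, run backwards from $t$, produces
exactly the kernel $K_H$. From \cite{LRW} we keep the use of the logarithmic derivative, the device of attaching an
indivisible interval, and the treatment of a singular endpoint by truncation. All these steps are proved below.

As in \cite{LRW}, the two constants in \eqref{eq:intro} stay apart, so no eigenvalue asymptotics follow.
We do not claim that our values for them are optimal.

\subsubsection*{Structure of the note}

Section~\ref{sec:prelim} fixes the notation and records the basic properties of solutions.
Theorem~\ref{thm:main} is stated and proved in Section~\ref{sec:main}.
Section~\ref{sec:add} is not needed for that proof. There we deduce the criterion for Schatten--von~Neumann
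classes, and we shorten the proof of the second main result of \cite{LRW}, lowering a constant from $2e$ to $2$.

\section{Preliminaries}\label{sec:prelim}

We use the terminology of \cite{LRW}.

\subsection{Hamiltonians and the model operator}

Let $-\infty<a<b\le\infty$. The class $\bb H_{a,b}$ consists of the functions
\[
	H=\begin{pmatrix}h_1&h_3\\h_3&h_2\end{pmatrix}\colon(a,b)\to\bb R^{2\times2}
\]
that are integrable on $(a,x)$ for each $x<b$ and satisfy $H(t)\ge0$ and $H(t)\ne0$ a.e.
If $H$ is integrable on $(a,b)$, one speaks of the \emph{limit circle case} and sets $\dom H\DE[a,b]$; otherwise
one speaks of the \emph{limit point case} and sets $\dom H\DE[a,b)$.

Write $\xi_\phi\DE(\cos\phi,\sin\phi)^T$. An open interval on which $H=(\tr H)\,\xi_\phi\xi_\phi^T$ a.e.\ is
\emph{indivisible of type $\phi$}, and $H$ is \emph{definite} unless $(a,b)$ itself is indivisible.
The points of $(a,b)$ that lie in no indivisible interval form a relatively closed set, denoted by $\domr H$.
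Overlapping indivisible intervals have the same type modulo $\pi$, so an open subinterval of $(a,b)$ that misses
$\domr H$ is indivisible.

The Hilbert space $L^2(H)$ consists of the measurable functions $f=(f_1,f_2)^T\colon(a,b)\to\bb C^2$ with finite
norm $(\int_a^bf^*Hf)^{1/2}$ for which $\xi_\phi^Tf$ is a.e.\ constant on each indivisible interval of type
$\phi$; functions of norm zero are factored out. Since $\xi_\phi^TJ\xi_\phi=0$, the condition on indivisible
intervals is automatic when $f$ is locally absolutely continuous and $f'=JHg$ for some $g$.

\begin{definition}\label{def:A}
	For definite $H\in\bb H_{a,b}$ let $A_H$ be the set of pairs $(f,g)\in L^2(H)\times L^2(H)$ such that some
	locally absolutely continuous representative of $f$ satisfies
	\[
		f'=JHg\ \text{ a.e.},\qquad f_1(a)=0,\qquad\text{and, in the limit circle case,}\quad f_2(b)=0.
	\]
\end{definition}

\noindent
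It is a standard fact that $A_H$ is a self-adjoint linear relation in $L^2(H)$; see \cite{HSW,Rem}.
The spectrum of its operator part is denoted by $\sigma_H$.

\subsection{Compatible pairs}

For $s\le t$ set
\[
	\Omega(s,t)=\begin{pmatrix}\omega_1(s,t)&\omega_3(s,t)\\\omega_3(s,t)&\omega_2(s,t)\end{pmatrix}
	\DE\int_s^tH(u)\DD u.
\]
Since $H\ge0$, the number $\det\Omega(s,t)$ does not decrease when the interval $[s,t]$ is enlarged.

\begin{definition}\label{def:pair}
	Let $H\in\bb H_{a,b}$, $r_0\ge0$ and $c_-,c_+>0$. A \emph{compatible pair} $(\hat t,\hat s)$ for $H,r_0$ with
	constants $c_-,c_+$ is a choice of points $\hat t(r)\in(a,b)$ and $\hat s(t;r)\in[a,t]$, for $r>r_0$ and
	$t\in[\hat t(r),b)$, such that
	\[
		c_-\le r^2\det\Omega\bigl(a,\hat t(r)\bigr)\le c_+,\qquad
		c_-\le r^2\det\Omega\bigl(\hat s(t;r),t\bigr)\le c_+.
	\]
\end{definition}

\noindent
We take $\hat t$ and $\hat s$ to be Borel measurable, so that the integrals below make sense. Our estimates of
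$K_H$ are pointwise, so without this convention the results hold for upper and for lower integrals.

\subsection{The solution of the initial value problem}

Let $y(t;z)=(y_1(t;z),y_2(t;z))^T$, $t\in\dom H$, be the solution of \eqref{eq:system} with $y(a;z)=(0,1)^T$.
Its components are called $w_{H,21}$ and $w_{H,22}$ in \cite{LRW}. Picard iteration shows that $y(t;\cdot)$ is
entire, real on $\bb R$, and bounded in norm by $\exp(|z|\int_a^t\tr H)$.
By differentiating in $t$ one verifies the \emph{Lagrange identity}
\begin{equation}\label{eq:lagrange}
	\overline{y_1(t;w)}\,y_2(t;z)-\overline{y_2(t;w)}\,y_1(t;z)
	=(z-\overline w)\int_a^ty(u;w)^*H(u)y(u;z)\DD u.
\end{equation}
The next lemma is classical.

\begin{lemma}\label{lem:zeros}
	Let $x\in\dom H$. Every zero $\lambda$ of $y_2(x;\cdot)$ is real, non-zero and simple, and satisfies
	$N\DE\int_a^xy(u;\lambda)^*H(u)y(u;\lambda)\DD u>0$. Moreover,
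	\begin{equation}\label{eq:product}
		2\log|y_2(x;ir)|=\sum_{\lambda:\,y_2(x;\lambda)=0}\log\Bigl(1+\frac{r^2}{\lambda^2}\Bigr),\qquad r>0.
	\end{equation}
\end{lemma}

\begin{proof}
	If $y_2(x;\lambda)=0$, then $y(\cdot\,;\lambda)$ is not constant on $[a,x]$, so \eqref{eq:system} forces
	$\lambda\ne0$ and $N>0$. Taking $z=w=\lambda$ in \eqref{eq:lagrange} shows that $\lambda$ is real.
	Taking $w=\lambda$, dividing by $z-\lambda$ and letting $z\to\lambda$ gives
	$y_1(x;\lambda)\,\partial_zy_2(x;\lambda)=N$, so $\lambda$ is simple.

	The function $y_2(x;\cdot)$ has order at most $1$ and equals $1$ at the origin. By Hadamard's theorem
	\cite[Chapter~I]{Lev} we have $y_2(x;z)=e^{\beta z}\prod_\lambda(1-\frac z\lambda)e^{z/\lambda}$, where
	$\beta=\partial_zy_2(x;0)$ is real. For $z=ir$ all exponential factors have modulus $1$.
\end{proof}

\section{The Stieltjes transform of the counting function}\label{sec:main}

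We first recall the kernel from \cite[Definition~3.1]{LRW}.

\begin{definition}\label{def:K}
	Given a compatible pair $(\hat t,\hat s)$ for $H,r_0$ with constants $c_-,c_+$, set, for $r>r_0$,
	\[
		K_H(t;r)\DE
		\begin{cases}
			\dfrac{\omega_2(a,t)\,h_1(t)}{c_+/r^2+\omega_3(a,t)^2}&\text{if }a<t<\hat t(r),\\[3ex]
			\dfrac{h_1(t)}{\omega_1(\hat s(t;r),t)}&\text{if }\hat t(r)\le t<b.
		\end{cases}
	\]
\end{definition}

\noindent
The following statement is \cite[Theorem~3.2]{LRW}, with the constants made explicit in terms of
\[
	\gamma_-\DE\frac{c_-}{(1+\sqrt{c_-})^2},\qquad\gamma_+\DE(1+\sqrt{c_+})^2.
\]

\begin{theorem}\label{thm:main}
	Suppose that $H\in\bb H_{a,b}$ is definite, $\sigma_H$ is discrete and $\int_a^bh_1(t)\DD t<\infty$.
	For every compatible pair for $H,r_0$ with constants $c_-,c_+$, and every $r>r_0$, the inequalities
	\begin{equation}\label{eq:main}
		\frac{2\gamma_-}{r^2}\int_a^bK_H(t;r)\DD t
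		\le\int_0^\infty\frac1{t+r^2}\cdot\frac{n_H(\sqrt t)}t\DD t
		\le\frac{2\gamma_+}{r^2}\int_a^bK_H(t;r)\DD t
	\end{equation}
	hold in $[0,\infty]$. In particular, the two integrals are finite or infinite together.
\end{theorem}

\noindent
For $c_-=c_+=1$ this is \eqref{eq:intro} with $C_-=\frac12$ and $C_+=8$.
The proof has two parts. In Section~\ref{sec:growth} we compare $K_H(t;r)$ with the derivative of
$\log|y_2(t;ir)|$, and in Section~\ref{sec:spectrum} we compute the limit of $\log|y_2(t;ir)|$ as $t\to b$.

\subsection{Estimating the growth of the solution}\label{sec:growth}

By Lemma~\ref{lem:zeros} the function $y_2(\cdot\,;ir)$ has no zeros, so $\log|y_2(\cdot\,;ir)|$ is locally
absolutely continuous on $[a,b)$. The next result needs no assumption on the spectrum; upon integration it gives
\cite[Theorem~3.4]{LRW}.

\begin{theorem}\label{thm:growth}
	Let $H\in\bb H_{a,b}$, let $K_H$ be as in Definition~\ref{def:K}, and let $r>r_0$. Then
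	\begin{equation}\label{eq:growth}
		\gamma_-K_H(t;r)\le\frac{\partial}{\partial t}\log|y_2(t;ir)|\le\gamma_+K_H(t;r)
		\qquad\text{for a.e.\ }t\in(a,b).
	\end{equation}
\end{theorem}

\noindent
All the analysis is contained in the following lemma, whose proof is modelled on \cite[\S2]{KKL}.

\begin{lemma}\label{lem:key}
	Let $H\ge0$ be real and integrable on $[s,t]$, and let $y$ be any solution of $y'=zJHy$ on $[s,t]$. Then
	\begin{equation}\label{eq:key}
		y(t)^*\Omega(s,t)y(t)\le\Bigl(1+|z|\sqrt{\det\Omega(s,t)}\,\Bigr)^2\int_s^ty(u)^*H(u)y(u)\DD u.
	\end{equation}
\end{lemma}

\begin{proof}
	We use the seminorm $\|f\|\DE(\int_s^t|H(u)^{1/2}f(u)|^2\DD u)^{1/2}$.
	The squared Frobenius norm of the matrix $H(u)^{1/2}JH(v)^{1/2}$ is
	\[
		k(u,v)\DE\tr\bigl(J^TH(u)JH(v)\bigr)=h_2(u)h_1(v)+h_1(u)h_2(v)-2h_3(u)h_3(v).
	\]
	The integral of $k$ over $[s,t]^2$ equals $2\det\Omega(s,t)$. As $k$ is symmetric, its integral over the
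	triangle $s\le u\le v\le t$ equals $\det\Omega(s,t)$.
	From $y(t)-y(u)=z\int_u^tJH(v)y(v)\DD v$ and the Cauchy--Schwarz inequality we get
	\[
		\bigl|H(u)^{1/2}\bigl(y(t)-y(u)\bigr)\bigr|^2
		\le|z|^2\biggl(\int_u^tk(u,v)^{1/2}\bigl|H(v)^{1/2}y(v)\bigr|\DD v\biggr)^2
		\le|z|^2\|y\|^2\int_u^tk(u,v)\DD v.
	\]
	Integration over $u$ gives $\|y(t)-y\|\le|z|\sqrt{\det\Omega(s,t)}\,\|y\|$, where $y(t)$ is regarded as a
	constant function. The left-hand side of \eqref{eq:key} is $\|y(t)\|^2$, so the triangle inequality
	finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
	Write $y(t)\DE y(t;ir)$ and $m\DE-y_1/y_2$. Since $y_2'=ir(h_1y_1+h_3y_2)$, we have
	\begin{equation}\label{eq:logder}
		\bigl(\log|y_2|\bigr)'=\Re\frac{y_2'}{y_2}=rh_1\Im m\qquad\text{a.e.}
	\end{equation}
	We compare the right-hand side with $K_H$ at an arbitrary point $t\in(a,b)$.
	If $\omega_2(a,t)=0$, then $h_2=h_3=0$ a.e.\ on $(a,t)$. Hence $t<\hat t(r)$ and $y=(0,1)^T$ on $[a,t]$, so
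	both $K_H(t;r)$ and $m(t)$ vanish. From now on let $\omega_2(a,t)>0$.

	\medskip\noindent
	\emph{Step 1: choice of an interval.}
	Extend $H$ to $(-\infty,a)$ by $\smmatrix{1}{0}{0}{0}$, and $y$ by $(0,1)^T$. Then $Hy=0$ on $(-\infty,a)$, so
	$y$ remains a solution. We claim that there is $s<t$ with
	\begin{equation}\label{eq:window}
		c_-\le r^2\det\Omega(s,t)\le c_+\qquad\text{and}\qquad K_H(t;r)=\frac{h_1(t)}{\omega_1(s,t)}.
	\end{equation}
	If $t\ge\hat t(r)$, take $s=\hat s(t;r)$. If $t<\hat t(r)$, then $r^2\det\Omega(a,t)\le c_+$. Since
	\[
		\det\Omega(s,t)=\det\Omega(a,t)+(a-s)\,\omega_2(a,t),\qquad s\le a,
	\]
	we can choose $s\le a$ with $r^2\det\Omega(s,t)=c_+$. The extension changes neither $\omega_2$ nor $\omega_3$,
	so this equation reads $\omega_1(s,t)\,\omega_2(a,t)=c_+/r^2+\omega_3(a,t)^2$, and \eqref{eq:window} follows.

	\medskip\noindent
	\emph{Step 2: a quadratic inequality.}
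	We omit the arguments $(s,t)$ and set
	\[
		\delta\DE r\sqrt{\det\Omega},\qquad X\DE r\omega_1\Im m(t).
	\]
	For the left-hand side of \eqref{eq:key} we use $y(t)=y_2(t)\cdot(-m(t),1)^T$ and complete the square:
	\[
		\frac{r^2\omega_1}{|y_2(t)|^2}\,y(t)^*\Omega\,y(t)
		=r^2\bigl|\omega_1m(t)-\omega_3\bigr|^2+r^2\det\Omega\ge X^2+\delta^2.
	\]
	For the right-hand side we use \eqref{eq:lagrange} with $z=w=ir$, which says that
	$r\int_a^ty^*Hy=|y_2(t)|^2\Im m(t)$. As $y^*Hy$ is non-negative and vanishes to the left of $a$, this gives
	\[
		\frac{r^2\omega_1}{|y_2(t)|^2}\int_s^ty(u)^*H(u)y(u)\DD u\le X.
	\]
	Hence Lemma~\ref{lem:key} yields
	\[
		X^2+\delta^2\le(1+\delta)^2X.
	\]
	Omitting either summand on the left, and recalling that $\sqrt{c_-}\le\delta\le\sqrt{c_+}$, we find
	\[
		\gamma_-\le\Bigl(\frac\delta{1+\delta}\Bigr)^2\le X\le(1+\delta)^2\le\gamma_+.
	\]
	By \eqref{eq:window} we have $rh_1(t)\Im m(t)=X\cdot K_H(t;r)$, so \eqref{eq:growth} follows from
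	\eqref{eq:logder}.
\end{proof}

\subsection{Relating the solution to the spectrum}\label{sec:spectrum}

It remains to carry \eqref{eq:product} over to the endpoint $b$. In the limit point case we compress $A_H^{-1}$ to
initial intervals, as in \cite[\S3.3]{LRW}, where this step is traced back to \cite[Theorem~3.4]{PW}.
We use that the singular values of compact operators $S,T$ satisfy
\begin{equation}\label{eq:snumbers}
	s_n(PTP)\le s_n(T),\qquad|s_n(S)-s_n(T)|\le\|S-T\|,
\end{equation}
where $P$ is any orthogonal projection; see \cite[\S II.2]{GK}.

\begin{proposition}\label{prop:spectrum}
	Under the assumptions of Theorem~\ref{thm:main} we have $0\notin\sigma_H$ and
	\begin{equation}\label{eq:limit}
		\lim_{x\to b}2\log|y_2(x;ir)|=\sum_{\lambda\in\sigma_H}\log\Bigl(1+\frac{r^2}{\lambda^2}\Bigr)
		\in[0,\infty],\qquad r>r_0.
	\end{equation}
\end{proposition}

\begin{proof}
	The limit exists because $|y_2(\cdot\,;ir)|$ is non-decreasing by \eqref{eq:growth}.
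	Being discrete, $\sigma_H$ consists of eigenvalues. These are simple, since an eigenfunction for $\lambda$ is a
	multiple of $y(\cdot\,;\lambda)$. In the limit circle case the eigenvalues are the zeros of $y_2(b;\cdot)$, and
	Lemma~\ref{lem:zeros} with $x=b$ proves the assertion.

	In the limit point case $\int_a^bh_2=\infty$, so $y(\cdot\,;0)=(0,1)^T$ is not in $L^2(H)$ and
	$0\notin\sigma_H$. Thus $R\DE A_H^{-1}$ is a compact self-adjoint operator, and the right-hand side of
	\eqref{eq:limit} equals $\Phi(R)$, where
	\[
		\Phi(T)\DE\sum_n\log\bigl(1+r^2s_n(T)^2\bigr).
	\]
	For $x\in\domr H$, multiplication by $\mathds 1_{(a,x)}$ is an orthogonal projection $P_x$ in $L^2(H)$.
	We claim that
	\begin{equation}\label{eq:compress}
		\Phi(P_xRP_x)=2\log|y_2(x;ir)|.
	\end{equation}
	Given $g\in\ran P_x$, let $f$ be the primitive of $JHg$ with $f_1(a)=f_2(x)=0$. On $[x,b)$ it equals the
	constant $(f_1(x),0)^T$. Since $\int_a^bh_1<\infty$, we obtain $f\in L^2(H)$ and hence $Rg=f$.
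	If $g=\lambda P_xRg\ne0$, then $f'=\lambda JHf$ on $(a,x)$. So $g$ is a multiple of
	$\mathds 1_{(a,x)}y(\cdot\,;\lambda)$, and $y_2(x;\lambda)=0$.
	Conversely, let $y_2(x;\lambda)=0$. Then $g\DE\lambda\mathds 1_{(a,x)}y(\cdot\,;\lambda)$ is a non-zero element
	of $\ran P_x$ by Lemma~\ref{lem:zeros}, and the corresponding $f$ equals $y(\cdot\,;\lambda)$ on $[a,x]$; thus
	$g=\lambda P_xRg$. This shows that the non-zero eigenvalues of the self-adjoint operator $P_xRP_x$ are simple
	and are the reciprocals of the zeros of $y_2(x;\cdot)$. Now \eqref{eq:compress} follows from
	\eqref{eq:product}.

	The set $\domr H$ is non-empty because $H$ is definite; let $b'$ be its supremum.
	If $b'=b$, let $x\to b$ within $\domr H$. Then $P_x\to I$ strongly, so $P_xRP_x\to R$ in norm by compactness.
	By \eqref{eq:snumbers} and Fatou's lemma, $\Phi(P_xRP_x)\to\Phi(R)$, which gives \eqref{eq:limit}.
	If $b'<b$, then $(b',b)$ is indivisible. Since $h_1$ is integrable on it and $h_2$ is not, its type is
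	$\frac\pi2$, and $f_2=0$ a.e.\ on it for every $f\in L^2(H)$. Hence $P_{b'}=I$ and $y_2(\cdot\,;ir)$ is constant
	on $[b',b)$, so \eqref{eq:limit} is \eqref{eq:compress} with $x=b'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
	By Tonelli's theorem,
	\begin{equation}\label{eq:tonelli}
		\int_0^\infty\frac{r^2}{t+r^2}\cdot\frac{n_H(\sqrt t)}t\DD t
		=\sum_{\lambda\in\sigma_H}\int_{\lambda^2}^\infty\frac{r^2}{t(t+r^2)}\DD t
		=\sum_{\lambda\in\sigma_H}\log\Bigl(1+\frac{r^2}{\lambda^2}\Bigr).
	\end{equation}
	By Proposition~\ref{prop:spectrum} and $y_2(a;ir)=1$, the last sum equals
	$2\int_a^b\frac\partial{\partial t}\log|y_2(t;ir)|\DD t$.
	Integrating \eqref{eq:growth} over $(a,b)$ therefore gives \eqref{eq:main}.
\end{proof}

\section{Additions}\label{sec:add}

\subsection{Schatten--von Neumann classes}

The summability criterion of \cite{LRW} is a direct consequence of Theorem~\ref{thm:main}. For $p=1$ it
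characterises the Hamiltonians for which $A_H^{-1}$ is of trace class.

\begin{corollary}
	In the setting of Theorem~\ref{thm:main} let $p\in(0,2)$ and $r_1>r_0$. Then
	\[
		\sum_{\lambda\in\sigma_H}\frac1{|\lambda|^p}<\infty
		\quad\Longleftrightarrow\quad
		\int_{r_1}^\infty\frac1{r^{p+1}}\int_a^bK_H(t;r)\DD t\DD r<\infty.
	\]
\end{corollary}

\begin{proof}
	By \eqref{eq:main} and \eqref{eq:tonelli}, the double integral is finite exactly when
	\[
		\sum_{\lambda\in\sigma_H}\int_{r_1}^\infty\log\Bigl(1+\frac{r^2}{\lambda^2}\Bigr)\frac{\mathrm dr}{r^{p+1}}
		=\sum_{\lambda\in\sigma_H}\frac1{|\lambda|^p}\int_{r_1/|\lambda|}^\infty\frac{\log(1+u^2)}{u^{p+1}}\DD u
	\]
	is finite. The integrals on the right lie between two positive constants, because $0<p<2$ and $\sigma_H$ has
	positive distance from $0$.
\end{proof}

\subsection{Estimating the integral by partitioning}

Let $H\in\bb H_{a,b}$ be definite and in the limit circle case, let $c>0$, and set
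$r_0\DE(c/\det\Omega(a,b))^{1/2}$. Adding a non-zero positive semi-definite matrix to a positive definite one
increases the determinant. Hence $\det\Omega(s,t)$, once positive, increases strictly with the interval $[s,t]$.
For $r>r_0$ there is thus a unique partition $a=\sigma_0<\sigma_1<\dots<\sigma_\kappa=b$ with
\[
	\det\Omega(\sigma_{j-1},\sigma_j)=\frac c{r^2}\quad\text{for }1\le j<\kappa,\qquad
	\det\Omega(\sigma_{\kappa-1},\sigma_\kappa)\le\frac c{r^2}.
\]
It is finite because $\sqrt{\det}$ is superadditive on positive semi-definite $2\times2$-matrices, and
$\kappa\ge2$. The number $\kappa$ is the quantity $\kappa_H(r)$ of \cite[Definition~5.1]{LRW}.
The next result is \cite[Theorem~5.3]{LRW}, with the factor $2e$ in the upper bound replaced by $2$.
The argument for the lower bound is the one given there.

\begin{theorem}
	Let $K_H$ belong to the compatible pair for $H,r_0$ with constants $c,c$. For $r>r_0$ set
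	$L\DE\log r+\log\frac{\tr\Omega(a,b)}{2\sqrt c}$. Then
	\[
		\bigl(\kappa_H(r)-2\bigr)\log2-L\le\int_a^bK_H(t;r)\DD t\le\kappa_H(r)\,(2L+1).
	\]
\end{theorem}

\begin{proof}
	Put $M\DE\omega_1(a,b)$ and $\varepsilon\DE c/(r^2\omega_2(a,b))$, so that $1\le M/\varepsilon\le e^{2L}$.
	Every interval $[s,t]\subseteq[a,b]$ with $\det\Omega(s,t)=c/r^2$ satisfies
	$\varepsilon\le\omega_1(s,t)\le M$. By strict monotonicity we have $\hat t(r)=\sigma_1$ and
	\begin{equation}\label{eq:between}
		\sigma_{j-2}\le\hat s(t;r)\le\sigma_{j-1},\qquad t\in(\sigma_{j-1},\sigma_j),\ 2\le j\le\kappa.
	\end{equation}
	It follows that
	\[
		K_H(t;r)\le\frac{h_1(t)}{\max\{\varepsilon,\omega_1(\sigma_{j-1},t)\}},\qquad t\in(\sigma_{j-1},\sigma_j),
	\]
	for $j\ge2$. This also holds for $j=1$, since for $t<\sigma_1$ the denominator $c/r^2+\omega_3(a,t)^2$ dominates
	both $\varepsilon\,\omega_2(a,t)$ and $\omega_1(a,t)\,\omega_2(a,t)$. Each of the $\kappa$ intervals therefore
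	contributes at most
	\[
		\int_0^M\frac{\mathrm dw}{\max\{\varepsilon,w\}}=1+\log\frac M\varepsilon\le1+2L,
	\]
	which proves the upper bound.

	For the lower bound write $\alpha_j\DE\omega_1(\sigma_{j-1},\sigma_j)\in[\varepsilon,M]$ for $1\le j<\kappa$.
	If $2\le j<\kappa$, then \eqref{eq:between} gives
	\[
		\int_{\sigma_{j-1}}^{\sigma_j}K_H(t;r)\DD t
		\ge\int_{\sigma_{j-1}}^{\sigma_j}\frac{h_1(t)}{\omega_1(\sigma_{j-2},t)}\DD t
		=\log\Bigl(1+\frac{\alpha_j}{\alpha_{j-1}}\Bigr)
		\ge\log2+\frac12\log\frac{\alpha_j}{\alpha_{j-1}}.
	\]
	Now sum over $j$ and use $\frac12\log(\alpha_{\kappa-1}/\alpha_1)\ge\frac12\log(\varepsilon/M)\ge-L$.
\end{proof}

\end{document}
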